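\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\util}{\tilde u}
\newcommand{\vtil}{\tilde v}
\newcommand{\jtil}{\tilde J}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Global surfaces of section from a pencil of lines]{Disk-like global surfaces of section on the 3-sphere from a pencil of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hryniewicz's theorem that a prime closed orbit of a dynamically convex Reeb flow on the 3-sphere binds an open book of disk-like global surfaces of section exactly when it is unknotted and has self-linking number $-1$. Gromov's pencil of lines yields an immersed plane transverse to the flow through each point off the orbit, and the open book is then obtained by averaging an angle along the flow. Degenerate contact forms are treated directly.
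\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a short proof of the theorem of Hryniewicz~\cite{systems} that identifies the boundaries of disk-like global surfaces of section for dynamically convex Reeb flows on $S^3$.

Let $\lambda$ be a contact form on $S^3$, and orient $S^3$ by $\lambda\wedge d\lambda$. We write $R$ for the Reeb vector field, given by $i_Rd\lambda=0$ and $\lambda(R)=1$, and $\phi_t$ for its flow. A periodic orbit is a pair $P=(x,T)$ formed by a trajectory and one of its positive periods. It is prime if $T$ is the least such period, and then we also regard it as a knot oriented by the flow. For degenerate orbits, $\mu_{CZ}$ stands for the lower semi-continuous extension of the Conley-Zehnder index, see~\ref{index}.

\begin{defn}[Hofer, Wysocki and Zehnder]
A contact form on $S^3$ is dynamically convex if all of its periodic orbits satisfy $\mu_{CZ}\geq3$.
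\end{defn}

An embedded closed disk is a global surface of section if its boundary is a periodic orbit, its interior is transverse to $R$, and all other trajectories cross it infinitely often in both time directions. An adapted open book with disk-like pages and binding $P$ is a smooth fibration of $S^3\setminus P$ over the circle whose fibers are the interiors of such disks, each with oriented boundary $P$.

Hofer, Wysocki and Zehnder~\cite{convex} proved that every dynamically convex form has such an open book, with some orbit of index $3$ as binding. To say which orbits can occur one needs the self-linking number $sl(P)$. This is the linking number of $P$ with its push-off along a section of $\ker\lambda$ that has no zeros on a Seifert surface.

\begin{theorem}[Hryniewicz~\cite{systems}]\label{main}
Let $\bar P$ be a prime periodic orbit of a dynamically convex, possibly degenerate, contact form $\lambda$ on $S^3$. The following are equivalent.
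\begin{itemize}
\item[(a)] $\bar P$ is unknotted and $sl(\bar P)=-1$.
\item[(b)] $\bar P$ is the binding of an adapted open book with disk-like pages.
\item[(c)] $\bar P$ bounds a disk-like global surface of section.
\end{itemize}
\end{theorem}

The substance is (a)$\Rightarrow$(b). For non-degenerate forms it was proved in~\cite{fast}, see also~\cite{duke}. The proof in~\cite{systems} approximates $\lambda$ by non-degenerate forms, builds a special spanning disk, and follows a Bishop family until a finite-energy plane splits off. It passes to the limit by uniform exponential estimates, and then foliates $S^3\setminus\bar P$ using weighted Fredholm theory and intersection theory. Generalizations appear in~\cite{elliptic,HSW}. A recent preprint of Hryniewicz and Salom\~ao~\cite{right} shows that every link of periodic orbits of a dynamically convex form binds an open book of global sections. It starts from the disk of~\cite{convex} and uses sutured embedded contact homology and link Floer homology.

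The proof given here involves no perturbation of $\lambda$, no Bishop family, no Fredholm theory of punctured curves and no asymptotic formula. Besides local elliptic theory, it quotes three things, all stated in Section~\ref{prelim}: Hofer's theorem that finite-energy curves accumulate on periodic orbits, Gromov's theorem on lines in $\CP^2$, and the contact topology that puts $(\ker\lambda,\bar P)$ in standard position. For the last of these we use Eliashberg's classification of transverse unknots where~\cite{systems} uses the elimination lemma.

\medskip
\noindent{\bf Outline of main arguments.}
We make $\bar P$ a Hopf fiber and deform $\lambda$ slowly to a round form at both ends of $\R\times S^3$. The resulting almost complex manifold compactifies to $\CP^2$, and $\R\times\bar P$ compactifies to a line. The other lines through its point at infinity are planes that miss $\R\times\bar P$. Since the deformation is slow, all limits of these planes lie in symplectizations. Missing $\R\times\bar P$ fixes the winding of a suitable limit at infinity, and a count of zeros then excludes further punctures. The count needs windings only along one sequence of circles at each puncture, which is why degenerate orbits cause no difficulty. Together with the connectedness of $S^3$, this gives an immersed plane transverse to $R$ through every point of $S^3\setminus\bar P$. We never need to know that these planes are embedded, disjoint or unique. They force every trajectory to wind around $\bar P$, and a time average of the angle around $\bar P$ is the desired fibration.

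Several of these ideas come from earlier work. Stretching a pencil of lines along a star-shaped hypersurface is the method of~\cite{fols}. Slow stretching appears in~\cite{FH,prasad}. The closest precedent for our construction of planes is~\cite{HSW}, where curves are pushed down a cobordism from a model form, the cylinders over the binding are kept holomorphic, and curves are normalized by the points where they leave a tube. The count of zeros is the $\wind_\pi$ inequality of~\cite{props2}, used as in~\cite{fast,systems}. Eigenvectors are extracted from normalized translates in~\cite{props1}. The last step belongs to the theory of Schwartzman~\cite{schwartzman} and Fried~\cite{fried}, see~\cite{SFS}; for its use with holomorphic curves see~\cite{HSS}, and compare~\cite{birkhoff}.

\section{Preliminaries}\label{prelim}

Let $\lambda_0=\sum_j(x_jdy_j-y_jdx_j)$ on $S^3\subset\C^2$. Its Reeb field is $(iz_1,iz_2)$, and $\xi=\ker\lambda_0$ is the complex line bundle spanned by $Z=(-\bar z_2,\bar z_1)$. In this section $\alpha=g\lambda_0$ with $g>0$ arbitrary, and $R$ is the Reeb field of $\alpha$.

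\subsection{The Conley-Zehnder index in a global frame}\label{index}

Define a complex-valued $1$-form $\eta$ by $\eta(R)=0$ and $\eta(cZ)=\sqrt g\,c$ for $c\in\C$. Then $d\alpha=2\re\eta\wedge\im\eta$. The flow preserves $R$ and $d\alpha$, so
\[
 \mathcal L_R\eta=B\eta,
\]
where $B$ is a smooth function from $S^3$ to the traceless real-linear endomorphisms of $\C$. In the trivialization $\eta$, the linearized flow along $P=(x,T)$ is
\begin{equation}\label{linearized}
 \dot e=TB(x(Tt))\,e,\qquad t\in[0,1].
\end{equation}
We use the definition of $\mu_{CZ}$ by the winding interval of~\eqref{linearized}, as in~\cite[\S2.1]{systems}, and only the following part of it: \emph{$\mu_{CZ}(P)\geq3$ means that the argument of every non-zero solution of~\eqref{linearized} increases by more than $2\pi$ between $t=0$ and $t=1$.} This property passes to the iterates of $P$.

The operator
\[
 A_Pe=-i\big(\dot e-TB(x(Tt))e\big)
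\]
on the real Hilbert space $L^2(\R/\Z,\C)$ is self-adjoint, because $iB$ is symmetric, and has compact resolvent. An eigenvector $e$ solves a linear ODE, so it never vanishes and has a winding number $\wind(e)\in\Z$.

\begin{lemma}\label{eigen}
If $\mu_{CZ}(P)\geq3$ and $e$ is an eigenvector of $A_P$ with eigenvalue $\nu\geq0$, then $\wind(e)\geq2$.
\end{lemma}

\begin{proof}
The argument $\vartheta$ of a solution of~\eqref{linearized} satisfies a scalar equation $\dot\vartheta=F(t,\vartheta)$. Since $\dot e=TBe+i\nu e$, the argument of $e$ satisfies $\dot\vartheta=F(t,\vartheta)+\nu$. By comparison, it also increases by more than $2\pi$.
\end{proof}

\subsection{Pseudo-holomorphic curves}

\subsubsection{Finite-energy curves}

Let $a$ be the $\R$-coordinate on $\R\times S^3$. Define $\jtil_\alpha$ by $\jtil_\alpha\partial_a=R$ and $\jtil_\alpha|_\xi=i$. Let $\Gamma\subset\C$ be finite. A $\jtil_\alpha$-holomorphic map $\vtil=(b,v):\C\setminus\Gamma\to\R\times S^3$ has finite energy if $\int\vtil^*d(\varphi(a)\alpha)$ is bounded independently of the smooth non-decreasing function $\varphi:\R\to[0,1]$.

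The punctures are $\infty$ and the points of $\Gamma$. Near $\infty$ we write $z=e^{2\pi(s+it)}$ with $s\to+\infty$. Near $z_*\in\Gamma$ we write $z=z_*+e^{2\pi(s+it)}$ with $s\to-\infty$. The next theorem has no non-degeneracy hypothesis.

\begin{theorem}[Hofer~\cite{hofer}, see also~\cite{props1}]\label{hofer}
At each puncture of a finite-energy map $\vtil$, the limit $T=\lim_s\int_{\R/\Z}v(s,\cdot)^*\alpha$ exists. If $\Gamma=\emptyset$ and $\vtil$ is not constant, then $T>0$. At a puncture with $T>0$, every sequence $s_k\to\pm\infty$ has a subsequence such that
\begin{equation}\label{limit}
 \big(b(s+s_k,t)-b(s_k,0),\,v(s+s_k,t)\big)\to(Ts,x(Tt))\quad\text{in }C^\infty_{loc}(\R\times\R/\Z)
\end{equation}
for some periodic orbit $(x,T)$.
\end{theorem}

We call the orbits that occur in~\eqref{limit} the \emph{limit orbits} of the puncture. There may be several. In any case~\eqref{limit} shows that $b_s\to T$ and $v_s\to0$ uniformly in $t$.

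\subsubsection{Asymptotic behavior along a sequence}

We shall meet complex-valued solutions of equations
\begin{equation}\label{CR}
 \zeta_t-i\zeta_s=M(s,t)\zeta
\end{equation}
with $M$ smooth and real-linear. By the similarity principle~\cite[\S2.3]{MS}, $\zeta$ is locally the product of a holomorphic function and a nowhere vanishing continuous function. On a connected domain, either $\zeta\equiv0$ or its zeros are isolated and have positive index. Near a puncture of $\vtil$ with $T>0$, we call $M$ \emph{asymptotically standard} if $M(s+s_k,t)\to TB(x(Tt))$ in $C^\infty_{loc}$ whenever~\eqref{limit} holds. Such an $M$ is bounded near the puncture.

The first example is $\zeta=\eta(v_s)$, in any holomorphic coordinate $s+it$. We have $\eta(v_t)=i\zeta$. Also $d\eta=\alpha\wedge B\eta+\kappa\,d\alpha$ for some function $\kappa:S^3\to\C$, because $R$ annihilates $d\eta-\alpha\wedge B\eta$. Evaluating this identity on $(v_s,v_t)$ gives~\eqref{CR} with
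\begin{equation}\label{M_eta}
 M=\alpha(v_t)B(v)-\alpha(v_s)B(v)i-2\kappa(v)\bar\zeta,
\end{equation}
which is asymptotically standard.

\begin{lemma}\label{asymptotics}
Fix a puncture with $T>0$, and take the upper signs at $\infty$ and the lower signs at $\Gamma$. Let $\zeta\not\equiv0$ solve~\eqref{CR} near the puncture, with $M$ asymptotically standard. Assume that $\zeta\to0$ at the puncture, and that $\pm\wind\zeta(s,\cdot)$ is bounded below over the circles on which $\zeta$ has no zero. Then there are a limit orbit $P$, an eigenvector $e$ of $A_P$ whose eigenvalue satisfies $\pm\nu\leq0$, and sequences $s_k\to\pm\infty$ and $c_k>0$ such that, uniformly in $t$,
\[
 c_k\,\zeta(s_k,\cdot)\to e\qquad\text{and}\qquad c_k\,\zeta_s(s_k,\cdot)\to\nu e.
\]
\end{lemma}

\begin{proof}
We treat the upper signs; for the lower ones, reverse the direction of $s$. The function $m(s)=\int_0^1\log|\zeta(s,t)|\,dt$ is continuous by the similarity principle. Off the discrete set of $s$ for which $\zeta(s,\cdot)$ has a zero,
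\[
 m'(s)=\re\int_0^1\frac{-i\zeta_t+iM\zeta}{\zeta}\,dt=2\pi\wind\zeta(s,\cdot)+O(1),
\]
which is bounded below. Hence $N(s)=\max_{[s,\infty)\times\R/\Z}|\zeta|$ is at least $e^{-Cs}$ for some $C>0$ and all large $s$. So there are $\tau_k\to\infty$ with $N(\tau_k-1)\leq e^{C+1}N(\tau_k)$, since otherwise $N$ would decay faster. The inequality survives if we increase $\tau_k$ to a value of $s$ at which the maximum $N(\tau_k)$ is attained, and we do so.

The functions $\zeta(s+\tau_k,t)/N(\tau_k)$ are now uniformly bounded on $\{s\geq-1\}$ and have maximum modulus $1$ on $\{s=0\}$. By Theorem~\ref{hofer} and interior elliptic estimates, a subsequence converges in $C^\infty_{loc}(\{s>-1\})$ to a bounded solution $\hat\zeta$ of $\hat\zeta_s=A_P\hat\zeta$, where $P$ is a limit orbit and $\hat\zeta(0,\cdot)\not\equiv0$. Expanding in eigenspaces gives $\hat\zeta(s,\cdot)=\sum_\nu\exp(\nu s)e_\nu$, and only $\nu\leq0$ occur because $\hat\zeta$ is bounded. Let $\nu$ be the largest eigenvalue that occurs, and put $e=e_\nu$. As $\hat\zeta(0,\cdot)$ is smooth, $\exp(-\nu s)\hat\zeta(s,\cdot)\to e$ in the graph norm of $A_P^2$, and hence in $C^1$. Applying $A_P$ shows that $\exp(-\nu s)\hat\zeta_s(s,\cdot)\to\nu e$ uniformly. A diagonal sequence finishes the proof.
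\end{proof}

\subsubsection{Lines}

Given an almost complex structure $J$ on $\CP^2$, a \emph{line} is an embedded $J$-holomorphic sphere homologous to $\CP^1$.

\begin{theorem}[Gromov~\cite{gromov}, see also~\cite{sikorav}]\label{gromov}
Let $J$ be tamed by the Fubini-Study form. Any two distinct points lie on a unique line, which depends continuously on them in the Hausdorff topology. Two distinct lines meet at exactly one point, and they meet transversally.
\end{theorem}

\subsection{Transverse unknots}\label{unknots}

A dynamically convex contact form on $S^3$ is tight~\cite{char}, and a tight contact structure on $S^3$ is diffeomorphic to $\xi$~\cite{eli92}. Two transverse unknots in $(S^3,\xi)$ with the same self-linking number are transversely isotopic~\cite{eli93}, and a transverse isotopy extends to an ambient contact isotopy~\cite[\S2.6]{geiges}. The Hopf fiber $\{z_2=0\}$ has $sl=-1$, and complex conjugation reverses the sign of $\lambda_0$. So under condition (a) of Theorem~\ref{main} we may assume that
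\begin{equation}\label{normal_form}
 \lambda=f\lambda_0\ \text{ with }f>0,\qquad \bar P=\{z_2=0\}.
\end{equation}

\section{Passing from lines to global sections}\label{proof}

In this section we assume~\eqref{normal_form} and prove (a)$\Rightarrow$(b).

\subsection{A suitable family of contact forms}\label{family}

Near $\bar P$ write $(z_1,z_2)=(\sqrt{1-r^2}\,e^{i\psi},re^{i\theta})$. A \emph{tube} is a set $\{r<\epsilon\}$ with $0<\epsilon<1$. Adding the torus $\{r=0\}$ to $S^3\setminus\bar P$ gives a compact solid torus $V$, on which $\theta=\arg z_2$ is a smooth circle-valued function. The linking number of a loop with $\bar P$ is the degree of $\theta$ along it.

Suppose that the Reeb field of $\alpha=g\lambda_0$ is tangent to $\bar P$. Its $z_2$-component is then $r$ times a smooth function of $(\psi,r,\theta)$, so the field extends smoothly to $V$ and is tangent to $\partial V$. On $\partial V$ it generates the action of the linearized flow on the rays of $\xi|_{\bar P}=0\times\C$. Let $\Theta_\alpha(p,t)\in\R$ be the change of $\theta$ along the trajectory of $p\in V$ during the time interval $[0,t]$.

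We call $\alpha$ \emph{admissible} if $\bar P$ is a periodic orbit of $\alpha$ with $\mu_{CZ}(\bar P)\geq3$. Along $\bar P$ we have
\begin{equation}\label{eta_on_P}
 \eta=\sqrt g\,z_1dz_2,
\end{equation}
so the argument of $\eta$ on the ray $(\psi,\theta)$ is $\psi+\theta$. The index condition therefore says that $\Theta_\alpha(\cdot,T_\alpha)>0$ on $\partial V$, where $T_\alpha$ is the prime period of $\bar P$.

\begin{lemma}\label{path}
There are a smooth family $\alpha_\sigma=f_\sigma\lambda_0$, $\sigma\in\R$, of admissible forms, constants $c_\pm>0$ and a tube $U=\{r<\epsilon\}$ such that:
\begin{itemize}
\item[(i)] $\partial_\sigma f_\sigma\geq0$, $\alpha_\sigma=\lambda$ for $\sigma\in[0,1]$, and $\alpha_\sigma=c_\pm\lambda_0$ for $\pm\sigma$ large.
\item[(ii)] If the forward $\alpha_\sigma$-trajectory of $p\in V$ stays in $\{r\leq\epsilon\}$, then $\Theta_{\alpha_\sigma}(p,t)\to+\infty$. In particular, periodic orbits of $\alpha_\sigma$ in $\cl U\setminus\bar P$ link positively with $\bar P$.
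\end{itemize}
\end{lemma}

\begin{proof}
The Reeb field of $\lambda_0/H$ is the contact vector field on which $\lambda_0$ takes the value $H$, so it depends linearly on $H$. For $H_c=|z_1|^2+c|z_2|^2$ with $c>0$ it is $(iz_1,icz_2)$. This field has slope $d\theta/d\psi=c$ on $\partial V$, so $\lambda_0/H_c$ is admissible. Take $c$ larger than the maximal slope of the Reeb field of $\lambda$ on $\partial V$. Along the segment from $1/f$ to $H_c$, the slope is pointwise at least that of $\lambda$, and the corresponding forms are admissible by ODE comparison. Moving $c$ to $1$ completes a path of admissible forms from $\lambda$ to $\lambda_0$.

Run through this path in both directions to get a smooth family that equals $\lambda$ on $[-1,2]$ and $\lambda_0$ outside $[-2,3]$. Let $\chi$ be smooth, non-decreasing, zero on $[0,1]$ and constant near $\pm\infty$, with $\chi'>0$ on $[-2,-1]\cup[2,3]$. Multiplying the family by $e^{C\chi(\sigma)}$ with $C$ large preserves admissibility and gives (i).

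By compactness there are $\epsilon,\delta>0$ such that $\Theta_{\alpha_\sigma}(\cdot,T_{\alpha_\sigma})\geq\delta$ on $\{r\leq\epsilon\}$ for all $\sigma$. Iterating this inequality gives (ii).
\end{proof}

We put $\alpha_{\pm\infty}=c_\pm\lambda_0$.

\subsection{The pencil of lines}\label{pencil}

For $n\geq1$, let $\Lambda_n$ and $\jtil_n$ be the $1$-form and the almost complex structure on $\R\times S^3$ that equal $\alpha_\sigma$ and $\jtil_{\alpha_\sigma}$ at height $a=n\sigma$. Then
\[
 \Lambda_n=-da\circ\jtil_n,\qquad d\Lambda_n=\frac{\partial_\sigma f_\sigma}{nf_\sigma}\,da\wedge\Lambda_n+d\alpha_\sigma,
\]
where the last differential is taken on $S^3$. The forms $da\wedge\Lambda_n$ and $d\alpha_\sigma$ are non-negative on complex lines, and their sum is positive. In particular, for a $\jtil_n$-holomorphic map $\util=(a,u)$ we have $(\Delta a)\,ds\wedge dt=\util^*d\Lambda_n\geq0$, so \emph{$a$ is subharmonic}.

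Identify $\R\times S^3$ with $\C^2\setminus0$ by $(a,p)\mapsto\rho(a)p$, where $\rho:\R\to(0,\infty)$ is a diffeomorphism equal to $e^{a/c_\pm}$ for $\pm a$ large. Then $\jtil_n=i$ near the origin and near infinity, so $\jtil_n$ extends to $\CP^2$. Put $\varphi_0=\rho^2/(1+\rho^2)$. The form $d(\varphi_0\Lambda_n)$ tames $\jtil_n$, and $d(\varphi_0\lambda_0)$ is the Fubini-Study form up to a constant factor. The map $(a,p)\mapsto(a',p)$ defined by
\[
 c_+\varphi_0(a')=\varphi_0(a)f_{a/n}(p)
\]
pulls $c_+\varphi_0\lambda_0$ back to $\varphi_0\Lambda_n$. It is the identity near infinity, and near the origin it is multiplication by a smooth positive function of $\rho^2$. So it is a diffeomorphism of $\CP^2$, and Theorem~\ref{gromov} applies to $\jtil_n$.

The closure $L$ of $\R\times\bar P$ and the line at infinity are $\jtil_n$-lines. Let $q$ be their common point. For $p\in S^3$, let $\ell_n(p)$ be the $\jtil_n$-line through $q$ and $(0,p)\in\R\times S^3$. If $p\in\bar P$, then $\ell_n(p)=L$. If $p\notin\bar P$, then $\ell_n(p)$ meets $L$ and the line at infinity only at $q$. In that case $\ell_n(p)\setminus q$ is parametrized by a $\jtil_n$-holomorphic embedding
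\[
 \util=(a,u):\C\to\R\times(S^3\setminus\bar P),
\]
which we call a \emph{$\jtil_n$-leaf}. Near $q$ the leaf is an ordinary holomorphic curve transverse to the line at infinity, so its components in $\C^2$ are $(cz+O(1),O(1))$ with $c\neq0$. Thus $a\to+\infty$ as $z\to\infty$, and the loops $u(e^{2\pi(s+i\,\cdot)})$ converge in $C^1$ to $\bar P$, traversed once. By Stokes' theorem,
\begin{equation}\label{energy}
 \int_\C\util^*d(\varphi(a)\Lambda_n)\leq2\pi c_+
\end{equation}
for all non-decreasing $\varphi:\R\to[0,1]$, and the integrand is non-negative.

\begin{lemma}\label{compactness}
Let $\util_n=(a_n,u_n)$ be $\jtil_n$-leaves, for a sequence $n\to\infty$. After passing to a subsequence, there are a finite set $\Gamma\subset\C$ and numbers $b_n$ with $b_n/n\to\sigma\in[-\infty,+\infty]$ such that $(a_n-b_n,u_n)$ converges in $C^\infty_{loc}(\C\setminus\Gamma)$ to a finite-energy $\jtil_{\alpha_\sigma}$-holomorphic map $\vtil=(b,v)$. If $\vtil$ is not constant, then $T>0$ at every puncture.
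\end{lemma}

\begin{proof}
This is the bubbling-off argument of~\cite{hofer}. Whenever $b_n/n\to\sigma$, the translates of $\Lambda_n$ and $\jtil_n$ by $-b_n$ converge in $C^\infty_{loc}$ to $\alpha_\sigma$ and $\jtil_{\alpha_\sigma}$. So every limit of translated and reparametrized leaves is $\jtil_{\alpha_\sigma}$-holomorphic for some $\sigma$, and it has finite energy by~\eqref{energy}.

Let $\hbar>0$ be a lower bound for the periods of all orbits of the compact family $\{\alpha_\sigma\}$. Suppose that $|d\util_n|$, measured in an $\R$-invariant metric, blows up along points converging to $z_*$. Rescaling then gives a non-constant finite-energy plane, whose $d\alpha_\sigma$-area is a period by Theorem~\ref{hofer}. Hence, along a subsequence, $\liminf\int_D\util_n^*d\Lambda_n\geq\hbar$ for every disk $D$ centered at $z_*$. By~\eqref{energy} with $\varphi\equiv1$, this can be repeated only finitely often. We obtain a subsequence whose gradients are locally bounded off a finite set $\Gamma$ of such points. Take for $b_n$ the value of $a_n$ at a fixed point outside $\Gamma$. Elliptic estimates give the limit $\vtil$.

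For a small disk $D$ centered at $z_*\in\Gamma$ we have $\int_{\partial D}v^*\alpha_\sigma=\lim\int_D\util_n^*d\Lambda_n\geq\hbar$, so $T>0$ at $z_*$. At $\infty$, positivity of $T$ follows from Stokes' theorem if $\Gamma\neq\emptyset$, and from Theorem~\ref{hofer} if $\Gamma=\emptyset$.
\end{proof}

\subsection{Ruling out punctures}\label{punctures}

Let $\alpha=g\lambda_0$ be admissible, with Reeb field $R$, and let $\vtil=(b,v)$ be a finite-energy $\jtil_\alpha$-holomorphic map. On a tube, consider the defining function $w=\sqrt g\,z_1z_2$ of $\bar P$. By~\eqref{eta_on_P}, $dw=\eta$ at the points of $\bar P$. So $dw\circ\jtil_\alpha-i\,dw$ vanishes at the points of $\R\times\bar P$, and we can write
\begin{equation}\label{hadamard}
 dw\circ\jtil_\alpha-i\,dw=(\re w)\beta_1+(\im w)\beta_2
\end{equation}
with smooth $\R$-invariant complex $1$-forms $\beta_1,\beta_2$. Evaluating on $\vtil_s$ shows that $w\circ v$, where defined, solves~\eqref{CR} with
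\begin{equation}\label{M_w}
 M\zeta=(\re\zeta)\beta_1(\vtil_s)+(\im\zeta)\beta_2(\vtil_s).
\end{equation}
This $M$ is asymptotically standard at a puncture whose only limit orbit is $\bar P$. To see this, put $B'\zeta=(\re\zeta)\beta_1(\partial_a)+(\im\zeta)\beta_2(\partial_a)$. Since $\vtil_s\to T\partial_a$, it suffices to show that $B'=B$ on $\bar P$. Evaluating~\eqref{hadamard} on $\partial_a$ gives $dw(R)=B'w$. Differentiating at points of the invariant set $\bar P$ then gives $B'\eta=\mathcal L_Rdw=\mathcal L_R\eta=B\eta$.

\begin{lemma}\label{count}
Let $\alpha$ be admissible, and let $\vtil=(b,v):\C\setminus\Gamma\to\R\times(S^3\setminus\bar P)$ be a finite-energy $\jtil_\alpha$-holomorphic map with $T>0$ at every puncture. Assume that:
\begin{itemize}
\item[(i)] The prime orbit $\bar P$ is the only limit orbit at $\infty$.
\item[(ii)] The images under $v$ of large circles have linking number $0$ with $\bar P$.
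\item[(iii)] All limit orbits at points of $\Gamma$ have $\mu_{CZ}\geq3$.
\end{itemize}
Then $\Gamma=\emptyset$ and $v^*d\alpha>0$ on $\C$.
\end{lemma}

\begin{proof}
Write $v^*\eta=F\,dz$. Then $\eta(v_s)$ equals $2\pi zF$ in the coordinates at $\infty$, and $2\pi(z-z_*)F$ in the coordinates at $z_*\in\Gamma$.

By (i) and (ii), $w\circ v$ tends to $0$ at $\infty$ and winds once along large circles. Lemma~\ref{asymptotics} gives $s_k$, $c_k$ and an eigenvector $e$ of $A_{\bar P}$ with $\wind(e)=1$. Its eigenvalue $\nu$ is non-zero by Lemma~\ref{eigen}. Since $dw-\eta=O(|w|)$ and $v_s\to0$, we have $\eta(v_s)=(w\circ v)_s+o(|w\circ v|)$. Hence $c_k\eta(v_s)(s_k,\cdot)\to\nu e$. It follows that there are arbitrarily large circles on which $F$ has no zero and has winding number $0$. In particular $F\not\equiv0$, and by~\eqref{M_eta} its zeros are isolated and have positive index.

Let $z_*\in\Gamma$, and suppose that $\eta(v_s)$ has winding number at most $1$ on all sufficiently small circles about $z_*$ on which it has no zero. Then Lemma~\ref{asymptotics} gives an eigenvector with $\nu\geq0$ and $\wind(e)\leq1$ at a limit orbit. This contradicts (iii) and Lemma~\ref{eigen}. So $F$ has winding number at least $1$ on some arbitrarily small circles about $z_*$.

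Consider the region bounded by one of the large circles and one of the small circles about each point of $\Gamma$. The number of zeros of $F$ in it, counted with their indices, is at most $-\#\Gamma$. Therefore $\Gamma=\emptyset$ and $F$ has no zeros. Finally, $v^*d\alpha$ is $2|F|^2$ times the Euclidean area form.
\end{proof}

\subsection{Obtaining transverse planes}\label{planes}

\begin{defn}
A \emph{transverse plane} is a smooth map $v:\C\to S^3$ such that $v^*d\lambda>0$ and, for every tube, all sufficiently large circles $\{|z|=\text{const}\}$ are mapped to loops in that tube that are homotopic there to $\bar P$.
\end{defn}

\begin{propn}\label{through_points}
Every point of $S^3\setminus\bar P$ lies on a transverse plane.
\end{propn}

The functions $a$ and $r$ on $\R\times S^3$ extend continuously to $\CP^2\setminus0$, with $a=+\infty$ on the line at infinity and $r(q)=0$. With $\epsilon$ as in Lemma~\ref{path}, put
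\[
 O_n=\{a>n,\ r>\epsilon\},\qquad Q_n=\{a\geq n,\ r\geq\epsilon\}.
\]
The set $O_n$ is open in $\CP^2$ and $Q_n$ is compact. The proposition will follow from two applications of the next lemma.

\begin{lemma}\label{key}
Suppose that, for a sequence $n\to\infty$, we have points $p_n\notin\bar P$ such that $\ell_n(p_n)$ misses $O_n$. Suppose also that $\ell_n(p_n)$ contains a point $(h_n,y_n)\in\R\times S^3$, where $h_n\geq0$ and $y_n\to y\notin\bar P$. Then $h_n<n$ for infinitely many $n$, and $y$ lies on a transverse plane.
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} Let $\util_n=(a_n,u_n)$ be leaves parametrizing $\ell_n(p_n)\setminus q$. Choose a tube $U'\subset U$ with $y_n\notin U'$ for large $n$, and put
\[
 K_n=\{z\in\C\mid u_n(z)\notin U'\ \text{ or }\ a_n(z)\leq h_n-n\}.
\]
This set is compact and contains the preimage of $(h_n,y_n)$. It has more than one point, since otherwise $u_n(\C)\subset\cl{U'}$ and $\bar P$ would be contractible in $\cl{U'}$. After an affine reparametrization, the diameter of $K_n$ is realized by the points $0,1\in K_n$. Then $K_n$ lies in the closed unit disk.

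Let $\Gamma$, $b_n$, $\sigma$ and $\vtil=(b,v)$ be given by Lemma~\ref{compactness}. The maximum principle for $a_n$, on a large disk whose boundary avoids $\Gamma$, gives
\begin{equation}\label{height}
 h_n\leq b_n+O(1).
\end{equation}
In particular $\sigma\geq0$.

\emph{Step 2: the limit orbits.} Each $u_n$ maps the circles $\{|z|=\text{const}>1\}$ to loops homotopic to $\bar P$ in $U'$. So $v$ maps large circles to loops homotopic to $\bar P$ in $\cl{U'}$. Hence $\vtil$ is not constant, and $T>0$ at all punctures.

Every limit orbit is a uniform limit of images of circles under the maps $u_n$, and these loops are contractible in $S^3\setminus\bar P$. So a limit orbit either covers $\bar P$ or has linking number $0$ with it. By Lemma~\ref{path}(ii), \emph{every limit orbit contained in $\cl U$ covers $\bar P$}. In particular, the prime orbit $\bar P$ is the only limit orbit at $\infty$.

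All limit orbits have $\mu_{CZ}\geq3$. If $\sigma\leq1$, this is the dynamical convexity of $\alpha_\sigma=\lambda$. If $\sigma>1$, then $a_n>n$ on any compact subset of $\C\setminus\Gamma$ for large $n$. As the leaves miss $O_n$, the image of $v$ then lies in $\cl U$. So all limit orbits cover $\bar P$, and the claim follows from the admissibility of $\alpha_\sigma$.

\emph{Step 3: $v$ misses $\bar P$.} Suppose first that $v$ maps into $\bar P$. Then $\vtil$ is a holomorphic map to $\R\times\bar P\simeq\C\setminus0$ that tends to $0$ at $\Gamma$ and to $\infty$ at $\infty$. It is therefore a polynomial with zero set $\Gamma$, and its degree is $1$ by Step 2. So some $z'\in\{0,1\}$ is not in $\Gamma$. For large $n$ we get $u_n(z')\in U'$ and, by~\eqref{height}, $a_n(z')=b_n+O(1)>h_n-n$. This contradicts $z'\in K_n$.

By~\eqref{M_w} and the connectedness of $\C\setminus\Gamma$, any point of $v^{-1}(\bar P)$ is thus an isolated zero of $w\circ v$ of positive index. Such a zero would persist for $w\circ u_n$, but $u_n$ misses $\bar P$. Hence $v$ misses $\bar P$. The images of large circles under $v$ have linking number $0$ with $\bar P$, because this holds for $u_n$.

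\emph{Step 4: conclusion.} Lemma~\ref{count} now gives $\Gamma=\emptyset$ and $v^*d\alpha_\sigma>0$. The convergence is therefore uniform on the closed unit disk, which contains $K_n$. It follows that $y\in v(\C)$, that $h_n=b_n+O(1)$, and that $a_n=h_n+O(1)$ on $K_n$. So the subset $\{a_n\leq h_n-n\}$ of $K_n$ is empty for large $n$ in our subsequence. Since the leaf passes through $(0,p_n)$, this forces $h_n<n$. Finally $\sigma=\lim h_n/n\in[0,1]$, so $\alpha_\sigma=\lambda$ and $v$ is a transverse plane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{through_points}]
Put
\[
 G_n=\{p\in S^3\mid\ell_n(p)\cap O_n=\emptyset\},\qquad G'_n=\{p\in S^3\mid\ell_n(p)\cap Q_n=\emptyset\}.
\]
Then $\bar P\subset G_n'\subset G_n$. By the continuity in Theorem~\ref{gromov}, $G_n$ is closed and $G'_n$ is open. If $p_n\in G_n\setminus G_n'$, then $\ell_n(p_n)$ contains a point $(h_n,y_n)$ with $h_n\geq n$ and $y_n\notin U$. If this happened for infinitely many $n$, a subsequence along which $y_n$ converges would contradict Lemma~\ref{key}. So $G_n=G_n'$ for large $n$, and then $G_n=S^3$ by connectedness. Given $y\notin\bar P$, we may now apply Lemma~\ref{key} with $p_n=y_n=y$ and $h_n=0$.
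\end{proof}

\subsection{Constructing the open book}\label{book}

From here on $R$ and $\phi_t$ refer to $\lambda$, and $\Theta=\Theta_\lambda$.

\begin{lemma}\label{winding}
There is $T>0$ such that $\Theta(\cdot,T)>0$ on $V$.
\end{lemma}

\begin{proof}
We first show that $\sup_{t\geq0}\Theta(p,t)=+\infty$ for every $p\in V$. If the trajectory of $p$ eventually stays in $\{r\leq\epsilon\}$, this is Lemma~\ref{path}(ii). Otherwise it has an $\omega$-limit point $y\in S^3\setminus\bar P$. Let $v$ be a transverse plane through $y$. It is an immersion positively transverse to $R$, and compact subsets of $S^3\setminus\bar P$ have compact preimages under it. So $\phi_{-\tau}(y)\in v(\C)$ for only finitely many $\tau\in[0,1]$, and we can choose $\tau\in(0,1)$ with $y'=\phi_{-\tau}(y)\notin v(\C)$. Take a closed ball $W$ about $y'$ that misses the closed set $v(\C)\cup\bar P$, and is so small that every trajectory starting in $W$ crosses $v(\C)$ at some time in $(0,1)$.

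Since $y'$ is also an $\omega$-limit point of $p$, there are times $t_k>0$ with $t_{k+1}\geq t_k+1$ and $\phi_{t_k}(p)\in W$. Close the arc $\phi_{[t_0,t_k]}(p)$ by a path in $W$. The resulting loop meets $v$ at least $k$ times, always transversally and positively. Its intersection number with $v$ is its linking number with $\bar P$, because $v$ maps large circles to loops homotopic to $\bar P$ in a tube that the loop avoids. As $\theta$ has a bounded real lift on $W$, we get $\Theta(p,t_k)\geq2\pi k-O(1)$.

By compactness of $V$, there is now $T_1$ such that every $p\in V$ has a time $t\in[1,T_1]$ with $\Theta(p,t)>1$. Cutting a trajectory into such pieces gives
\[
 \Theta(p,T)\geq T/T_1-1-T_1\max_V|d\theta(R)|,
\]
which is positive for large $T$.
\end{proof}

With this $T$, define a smooth map $\Pi:V\to\R/2\pi\Z$ by
\[
 \Pi(p)=\theta(p)+\frac1T\int_0^T\Theta(p,t)\,dt.
\]
It is the average of a continuous lift of $\theta$ over the arc $\phi_{[0,T]}(p)$. Therefore
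\[
 d\Pi(R)=\frac{\Theta(\cdot,T)}{T}>0\quad\text{on }V.
\]
Since $V$ is compact and $R$ is tangent to $\partial V$, the map $\Pi$ is a fibration, and every trajectory crosses every fiber transversally and infinitely often in both time directions. Moreover $\Pi$ is homotopic to $\theta$, so it induces an isomorphism of fundamental groups. By the homotopy exact sequence its fibers are connected and simply connected. They are compact surfaces with boundary, hence disks.

It remains to look at the fibers near $\bar P$. The linearized flow maps the meridians $\{\psi=\text{const}\}$ of $\partial V$ to one another by orientation-preserving diffeomorphisms. Thus $\partial_\theta(\theta\circ\phi_t)>0$ on $\partial V$, and averaging gives $\partial_\theta\Pi>0$ there. As $\Pi$ has degree one on meridians, each fiber is a smooth graph $\theta=\vartheta(\psi,r)$ near $\partial V$. Its image in $S^3$ is parametrized near $\bar P$ by
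\[
 (\psi,r)\mapsto\big(\sqrt{1-r^2}\,e^{i\psi},\,re^{i\vartheta(\psi,r)}\big),
\]
which is a smooth embedding up to and including $r=0$. So the fibers of $\Pi|_{S^3\setminus\bar P}$ are the interiors of smoothly embedded closed disks with boundary $\bar P$. If we orient them by $d\lambda$, Stokes' theorem shows that the boundary orientation is that of the flow. This proves (a)$\Rightarrow$(b).

\section{Computing the self-linking number of the boundary}\label{necessity}

The implication (b)$\Rightarrow$(c) is immediate. For (c)$\Rightarrow$(a) we recall the usual degree argument, compare~\cite{fast}.

Let $D$ be a disk-like global surface of section with boundary $\bar P$. Then $\bar P$ is unknotted. Orient $D$ by $d\lambda$, which does not vanish on its interior. By Stokes' theorem, $\partial D$ is then oriented by the flow. Let $X$ be a radial vector field on $D$, with a single source and pointing outward along $\partial D$, and put $X'=X-\lambda(X)R$. The projection $TD\to\ker\lambda$ along $R$ is an orientation-preserving isomorphism over the interior of $D$, and $X$ is not parallel to $R$ on $\partial D$. So $X'$ is a section of $(\ker\lambda)|_D$ with exactly one zero, of index $+1$. A section without zeros therefore winds $-1$ times relative to $X'$ along $\bar P$.

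The fields $X-\tau\lambda(X)R$, $\tau\in[0,1]$, are nowhere tangent to $\bar P$. Hence the push-off of $\bar P$ along $X'$ has the same linking number with $\bar P$ as the push-off along $X$, which is $0$. It follows that $sl(\bar P)=-1$, and Theorem~\ref{main} is proved. \qed

\end{document}
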